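\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\begin{document}

\title{A short proof of Oxley's matroid extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The V\'amos matroid shows that a new point cannot always be placed in the guts of a $3$-separation so as to lie on two prescribed strands, one from each side. Oxley proved that a V\'amos-like configuration is the only obstruction, and that the extension is unique when it exists. We give a short proof directly from the rank axioms, based on an explicit formula for the rank function of the extension. The formula also yields a quick proof of Oxley's theorem on performing two such extensions together.
\end{abstract}

\maketitle

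\section{Introduction}
\label{intro}

Our notation is that of~\cite{book}. In particular, the local connectivity of two sets is $\sqcap(X,Y) = r(X) + r(Y) - r(X \cup Y)$. The V\'amos matroid is the rank-$4$ paving matroid whose ground set is the union of four disjoint pairs $A_0$, $A_1$, $B_0$, and $B_1$, and whose non-spanning circuits are the unions of two of these pairs, with the exception of $A_1 \cup B_1$. The lines $A_0$ and $B_0$ are coplanar, yet no extension has a point on both, for such a point would also lie on the skew lines $A_1$ and $B_1$.

Oxley~\cite{ext} showed that, across a $3$-separation, nothing else can go wrong. Let $(A,B)$ be an exact $3$-separation of a matroid $M$, so that $\sqcap(A,B) = 2$. The minimal sets $X \subseteq A$ with $\sqcap(X,B) = 1$ are the {\it $A$-strands}, and the minimal sets $Y \subseteq B$ with $\sqcap(A,Y) = 1$ are the {\it $B$-strands}. Our purpose is to give a short proof of the following result \cite[Theorem~1.1]{ext}.

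\begin{theorem}
\label{main}
Let $A_0$ be an $A$-strand and $B_0$ be a $B$-strand for an exact $3$-separation $(A,B)$ of a matroid $M$, and suppose that $\sqcap(A_0,B_0) = 1$. The following are equivalent.
\begin{itemize}
\item[(i)] Some extension of $M$ by an element $p$ has $A_0 \cup p$ and $B_0 \cup p$ as circuits.
\item[(ii)] There do not exist an $A$-strand $A_1 \neq A_0$ and a $B$-strand $B_1 \neq B_0$ for which exactly two of the numbers $\sqcap(A_0,B_1)$, $\sqcap(A_1,B_0)$, and $\sqcap(A_1,B_1)$ equal one.
\end{itemize}
When these conditions hold, the extension in {\rm (i)} is unique.
\end{theorem}

The same method gives the second result of that paper \cite[Theorem~1.2]{ext}. Oxley attributes both statements, as conjectures, to Geelen.

\begin{theorem}
\label{two}
Let $(A,B)$ and $(C,D)$ be exact $3$-separations of a matroid $M$ with $A \subseteq C$. Let $A_0$, $B_0$, $C_0$, and $D_0$ be $A$-, $B$-, $C$-, and $D$-strands, respectively, with $\sqcap(A_0,B_0) = 1 = \sqcap(C_0,D_0)$. Suppose that $A_0 \cup p$ and $B_0 \cup p$ are circuits in some extension of $M$ by $p$, and that $C_0 \cup q$ and $D_0 \cup q$ are circuits in some extension of $M$ by $q$. Then exactly one extension of $M$ by $p$ and $q$ has all four of these sets as circuits.
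\end{theorem}

The difficult part of Theorem~\ref{main} is that (ii) implies (i). The proof in~\cite{ext}, which is the only one we know of, first adds two clones to the guts of $(A,B)$ using a result of Geelen, Gerards, and Whittle~\cite{ggw}. It then defines a rank function by cases and establishes submodularity through a long analysis of a minimal counterexample. Uniqueness has a short earlier proof, due to Campbell and Geelen \cite[Lemma~3.6]{cg}, who used local connectivity to determine which flats span $p$. Our uniqueness argument is in the same spirit as theirs.

The idea here is that contracting $p$ must reduce the connectivity between $A$ and $B$ to one. The familiar rank formula for a $2$-sum then dictates the rank of every set containing $p$. In the resulting expression, an element of $A$ behaves as though either $B_0$ or all of $B$ had been contracted, and this makes the rank axioms easy to check. No auxiliary elements or minimal counterexamples are needed.

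Section~\ref{prelim} records some elementary facts about rank functions. Theorem~\ref{main} is proved in Section~\ref{proofsec}, and Theorem~\ref{two} in Section~\ref{multsec}.

\section{Preliminaries}
\label{prelim}

The words {\it increasing} and {\it decreasing} are used in the weak sense, with sets ordered by inclusion. For a set function $\rho$, the {\it increment of $e$ at $Z$} is $\rho(Z \cup e) - \rho(Z)$. We use the rank axioms in the following standard form.

\begin{lemma}
\label{axioms}
A function $\rho$ on the subsets of a finite set $S$ is a matroid rank function if and only if $\rho(\emptyset) = 0$ and, for each $e$ in $S$, the increment of $e$ at $Z$ is a decreasing $\{0,1\}$-valued function of $Z \subseteq S - e$.
\end{lemma}

\begin{proof}
Rank functions have these properties. Conversely, they imply that $\rho$ is increasing and integer-valued with $0 \le \rho(U) \le |U|$. Adding the elements of $U - V$ one at a time to $U \cap V$ and to $V$ gives $\rho(U) - \rho(U \cap V) \ge \rho(U \cup V) - \rho(V)$.
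\end{proof}

The next lemma is also a standard restatement of submodularity.

\begin{lemma}
\label{mono}
If $X' \subseteq X$ and $Y' \subseteq Y$ are sets in a matroid, then
$$0 \le \sqcap(X,Y') - \sqcap(X',Y') \le \sqcap(X,Y) - \sqcap(X',Y).$$
\end{lemma}

\begin{proof}
The second inequality expands to
$r(X \cup Y) + r(X' \cup Y') \le r(X \cup Y') + r(X' \cup Y)$, which holds by submodularity. The first is the second with $(\emptyset,Y')$ in place of $(Y',Y)$.
\end{proof}

Let $(A,B)$ be a partition of the ground set of a matroid $M$. Call subsets $X$ and $X'$ of $A$ {\it equivalent} if $\sqcap(X,Y) = \sqcap(X',Y)$ for all $Y \subseteq B$. Since $r_{M/X}(Y) = r(Y) - \sqcap(X,Y)$, this means that $(M/X)|B = (M/X')|B$. Equivalence of subsets of $B$ is defined in the same way. Taking $Y = B$ in Lemma~\ref{mono} gives the following.

\begin{corollary}
\label{replace}
If $X' \subseteq X \subseteq A$ and $\sqcap(X',B) = \sqcap(X,B)$, then $X'$ and $X$ are equivalent. In particular, when $\sqcap(A,B) = 2$, a subset $X$ of $A$ is equivalent to $\emptyset$, to an $A$-strand, or to $A$, according as $\sqcap(X,B)$ is $0$, $1$, or $2$.
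\end{corollary}

\section{The Proof of the Main Result}
\label{proofsec}

Throughout this section, $X$ denotes a subset of $A$, and $Y$ a subset of $B$. Interchanging $(A,A_0)$ with $(B,B_0)$ preserves all hypotheses, so every assertion has a symmetric counterpart.

\begin{proof}[Proof of Theorem~\ref{main}]
\setcounter{theorem}{1}
Call a pair $(A_1,B_1)$ of strands as in (ii) an {\it obstruction}. The requirements $A_1 \neq A_0$ and $B_1 \neq B_0$ are automatic: if either fails, then one of the three numbers in (ii) is $\sqcap(A_0,B_0)$ and the other two are equal. Define
\begin{align*}
\alpha(X) &= \sqcap(X,B) - \sqcap(X,B_0) = r_{M/B_0}(X) - r_{M/B}(X),\\
\beta(Y) &= \sqcap(A,Y) - \sqcap(A_0,Y) = r_{M/A_0}(Y) - r_{M/A}(Y).
\end{align*}
By Lemma~\ref{mono}, these functions are increasing. They vanish on $\emptyset$, and $\alpha(A) = \beta(B) = 1$, so they take values in $\{0,1\}$. Let
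\begin{equation}
\label{formula}
h(X \cup Y) = r_{M/B_0}(X) + r_{M/A_0}(Y) + 1 - \alpha(X)\beta(Y).
\end{equation}

Suppose first that $M'$ is an extension as in (i). Note that $p$ is not a loop.

\begin{sublemma}
\label{detect}
Let $B'$ be a $B$-strand that spans $p$. Then $\sqcap(X,B')$ is $1$ if $X$ spans $p$, and is $0$ otherwise.
\end{sublemma}

As $A$ and $B'$ both span $p$, we have $\sqcap(A,\{p\}) = 1 = \sqcap(A,B' \cup p)$. Applying Corollary~\ref{replace} to the partition $(B \cup p,A)$ of $E(M')$ gives
$\sqcap(X,\{p\}) = \sqcap(X,B' \cup p) = \sqcap(X,B')$. Thus \ref{detect} holds.

If $(A_1,B_1)$ is an obstruction, then exactly three of the four pairs $\{A_i,B_j\}$ have local connectivity one. These three pairs form a path through the four strands. Since $A_0$ spans $p$, applying \ref{detect} and its counterpart along this path shows that all four strands span $p$. By \ref{detect} again, the fourth pair has local connectivity one, a contradiction. Hence (i) implies (ii).

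The uniqueness of $M'$ follows from the next assertion.

\begin{sublemma}
\label{forced}
$r_{M'}(X \cup Y \cup p) = h(X \cup Y)$.
\end{sublemma}

Let $N = M'/p$. By \ref{detect}, $r_N(X) = r(X) - \sqcap(X,B_0) = r_{M/B_0}(X)$. Also $N/B = M/B$, because $B$ spans $p$. Therefore $\sqcap_N(X,B) = r_N(X) - r_{N/B}(X) = \alpha(X)$. Symmetrically, $r_N(Y) = r_{M/A_0}(Y)$ and $\sqcap_N(A,Y) = \beta(Y)$. By Corollary~\ref{replace} applied in $N$, the set $X$ is equivalent to $\emptyset$ if $\alpha(X) = 0$, and to $A$ if $\alpha(X) = 1$. In both cases, $\sqcap_N(X,Y) = \alpha(X)\beta(Y)$. As
$$r_{M'}(X \cup Y \cup p) = r_N(X) + r_N(Y) + 1 - \sqcap_N(X,Y),$$
we obtain \ref{forced}.

It remains to construct the extension, so we now assume only (ii). Let $Y^* = B_0$ if $\beta(Y) = 0$, and let $Y^* = B$ if $\beta(Y) = 1$. Then $Y^*$ increases with $Y$, and (\ref{formula}) becomes
\begin{equation}
\label{oneside}
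h(X \cup Y) = r_{M/Y^*}(X) + r_{M/A_0}(Y) + 1.
\end{equation}
Condition (ii) is needed only for the following.

\begin{sublemma}
\label{key}
$Y$ is equivalent to a subset of $Y^*$.
\end{sublemma}

This is clear if $Y^* = B$, so assume that $\beta(Y) = 0$. Then $\sqcap(A,Y) = \sqcap(A_0,Y) \le 1$. By Corollary~\ref{replace}, either $Y$ is equivalent to $\emptyset$ and we are done, or $Y$ is equivalent to a $B$-strand $B_1$ with $\sqcap(A_0,B_1) = 1$. In the latter case, we show that $B_1$ is equivalent to $B_0$, that is, $\sqcap(X,B_1) = \sqcap(X,B_0)$ for all $X$. By Corollary~\ref{replace}, we may take $X$ to be $\emptyset$, $A$, or an $A$-strand $A_1$. For $\emptyset$, both sides are $0$, and for $A$, both are $1$. For $A_1$, both lie in $\{0,1\}$, and if they differed, then $(A_1,B_1)$ would be an obstruction. Thus \ref{key} holds.

For $Z \subseteq E(M)$, define $\rho(Z) = r(Z)$ and $\rho(Z \cup p) = h(Z)$.

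\begin{sublemma}
\label{rank}
$\rho$ is a matroid rank function on $E(M) \cup p$.
\end{sublemma}

We check the condition in Lemma~\ref{axioms}, first for an element $e$ of $A$. For $X \subseteq A - e$, let
$$d(X,Y) = r_{M/Y}(X \cup e) - r_{M/Y}(X).$$
This is the increment of $e$ at $X \cup Y$ in $M$. Hence it lies in $\{0,1\}$ and is decreasing in $X$ and $Y$. Moreover, it is unchanged when $Y$ is replaced by an equivalent set. By (\ref{oneside}), the increments of $e$ for $\rho$ at $X \cup Y$ and at $X \cup Y \cup p$ are $d(X,Y)$ and $d(X,Y^*)$, respectively. Both are decreasing in $X$ and $Y$, and \ref{key} gives
\begin{equation}
\label{drop}
d(X,Y^*) \le d(X,Y).
\end{equation}
So the condition holds for $e$ and, by symmetry, for every element of $B$.

The increment of $p$ at $Z$ is the integer $h(Z) - r(Z)$. By (\ref{drop}) and its counterpart, adding an element to $Z$ raises $h$ by no more than it raises $r$, so $h - r$ is decreasing. Since $h(\emptyset) = 1$ and $h(A \cup B) = r(A) + r(B) - 2 = r(M)$, its values lie in $\{0,1\}$. This proves \ref{rank}.

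The matroid with rank function $\rho$ is an extension of $M$. Taking $Y = \emptyset$ in (\ref{formula}) gives $\rho(X \cup p) = r(X) + 1 - \sqcap(X,B_0)$. Thus $A_0$ spans $p$ and, as $A_0$ is a strand, no proper subset of $A_0$ does. Hence $A_0 \cup p$ is a circuit and, by symmetry, so is $B_0 \cup p$. Therefore (ii) implies (i).
\end{proof}

Although we did not need this fact, $h - 1$ is the rank function of a classical construction, namely the first Higgs lift of $(M/B) \oplus (M/A)$ towards $((M/B_0)|A) \oplus ((M/A_0)|B)$; see \cite[Section~2]{bs}. The role of (ii) is to make this matroid a quotient of $M$.

\section{Multiple Extensions}
\label{multsec}

We now use the formula for $h$ to show that the first extension in Theorem~\ref{two} creates no obstruction to the second.

\begin{proof}[Proof of Theorem~\ref{two}]
Let $M'$ be the given extension of $M$ by $p$. Since $C$ spans $p$, the partition $(C \cup p,D)$ is an exact $3$-separation of $M'$. Its $D$-strands are those of $M$, and $C_0$ is a $(C \cup p)$-strand.

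With respect to this partition, every subset of $C \cup p$ is equivalent to a subset of $C$. To see this, consider $X \cup Y \cup p$, where $X \subseteq A$ and $Y \subseteq B \cap C$. Let $X^* = A_0$ if $\alpha(X) = 0$, and let $X^* = A$ otherwise. As $D \subseteq B$, it follows from \ref{forced} and the counterpart of (\ref{oneside}) that, for all $W \subseteq D$,
$$r_{M'}(X \cup Y \cup p \cup W) = r(X^* \cup Y \cup W) + c,$$
where $c$ does not depend on $W$. Hence $X \cup Y \cup p$ is equivalent to $X^* \cup Y$.

By Corollary~\ref{replace}, every $(C \cup p)$-strand of $M'$ is therefore equivalent to a $C$-strand of $M$. So an obstruction for $(C_0,D_0)$ in $M'$ would give one in $M$, contrary to Theorem~\ref{main}. By that theorem, $M'$ has a unique extension by $q$ in which $C_0 \cup q$ and $D_0 \cup q$ are circuits. Finally, deleting $q$ from any extension of $M$ with the four required circuits leaves $M'$, by the uniqueness of $M'$. Thus there is only one such extension.
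\end{proof}

\end{document}
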